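\documentclass[11pt]{amsart}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introthm}{Theorem~\ref{thm:main}}
\newtheorem*{introfix}{Corollary~\ref{cor:fix}}
\newtheorem*{introconj}{Corollary~\ref{cor:conj}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inv}{^{-1}}
\newcommand{\G}{\Gamma}
\newcommand{\AG}{A_\G}
\newcommand{\Sa}{\mathbb{S}}
\newcommand{\WP}{\mathcal{P}}
\newcommand{\WQ}{\mathcal{Q}}
\newcommand{\WR}{\mathcal{R}}
\newcommand{\WS}{\mathcal{S}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Out}{Out}
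\DeclareMathOperator{\GL}{GL}

\title[Realizing finite untwisted subgroups]{A short proof of realization for finite untwisted subgroups of $\Out(\AG)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bregman, Charney and Vogtmann proved that every finite subgroup of the group $U^0(\AG)$ of outer automorphisms of a right-angled Artin group is realized on a $\G$-complex. We give a short proof that uses no induction on $\G$ and no earlier realization theorem. We put invariant positive weights on the conjugacy classes of $\AG$, and show that the marked Salvetti complexes of least total length are all collapses of one canonical $\G$-complex. The argument applies to the whole untwisted group $U(\AG)$, graph automorphisms included.
\end{abstract}

\maketitle

\section{Introduction}

The right-angled Artin group (RAAG) $\AG$ of a finite simplicial graph $\G$ has a generator for each vertex and a commutation relation for each edge. These groups range from free abelian groups to free groups, and at both ends of the range finite groups of outer automorphisms are groups of symmetries. A finite subgroup of $\GL(n,\Z)$ preserves a flat metric on the $n$-torus. A finite subgroup of $\Out(F_n)$ is induced by an action on a finite graph \cite{Cul,Khr,Zim}, so it fixes a point of Outer space.

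For a general RAAG, Charney, Stambaugh and Vogtmann \cite{CSV} replaced graphs by cube complexes called \emph{$\G$-complexes}. Marked $\G$-complexes are the vertices of a contractible complex $K_\G$, on which the \emph{untwisted subgroup} $U(\AG)\leq\Out(\AG)$ acts. Whitehead automorphisms and inversions generate a subgroup $U^0(\AG)$ of finite index in $U(\AG)$. Hensel and Kielak \cite{HK} realized finite subgroups of $U^0(\AG)$ on nonpositively curved cube complexes, and Fioravanti \cite{Fio} did this for $U(\AG)$ using coarse medians. Neither construction is shown to produce a $\G$-complex. Bregman, Charney and Vogtmann \cite{BCVfinite} proved that a $\G$-complex can be found for every finite subgroup of $U^0(\AG)$. We give a new proof of their theorem, in the following stronger form.

\begin{introthm}
Let $\G$ be a finite simplicial graph, $G$ a finite group and $\rho\colon G\to U(\AG)$ a homomorphism. Then $\rho$ is realized by an action of $G$ by cubical isometries on a $\G$-complex $X$ with an untwisted marking.
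\end{introthm}

The main theorem of \cite{BCVfinite} is the case $\rho(G)\leq U^0(\AG)$. Its two corollaries extend as well.

\begin{introfix}
Every finite subgroup of $U(\AG)$ fixes a vertex of $K_\G$.
\end{introfix}

\begin{introconj}
The finite subgroups of $U(\AG)$ fall into finitely many conjugacy classes, and so do those of $U^0(\AG)$.
\end{introconj}

The proof in \cite{BCVfinite} is an induction along chains of invariant subgraphs of $\G$. It starts from realization for free groups, uses realization for free products \cite{HKfree}, and has to show that the complexes for the pieces can be extended and glued to form a $\G$-complex. We use none of these steps, and instead obtain $X$ as the solution of a minimization problem. Apart from standard facts on words in RAAGs and on CAT(0) cube complexes, our only input is the basic description of $\G$-complexes from \cite{CSV}, stated in Proposition~\ref{prop:CSV}. We do not use the contractibility of $K_\G$, and we prove the peak reduction statement that we need.

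Our tools have a long history. Norms, Whitehead moves and peak reduction come from Whitehead's algorithm, as developed by Higgins and Lyndon \cite{HL} and Culler and Vogtmann \cite{CV}, and carried over to RAAGs by Day \cite{Day} and in \cite{CSV}. Krsti\'c and Vogtmann \cite{KV} used such norms to study fixed sets in Outer space, which were already known to be nonempty. The principle that minimizers do not cross is familiar from least area spheres \cite{MY} and minimal cuts in graphs \cite{Dun}. Our weights are analogous to geodesic currents of full support, see \cite{KL}. The point we add is that, when \emph{every} conjugacy class has positive weight, the Higgins--Lyndon inequality becomes strict, and this forces all the minimizers into a single $\G$-complex.

\subsection{Structure of the paper and outline of the proof}
Sections~\ref{sec:review} and~\ref{sec:blowups} give the background on $\G$-partitions and $\G$-complexes. In Section~\ref{sec:norm} we define a $G$-invariant norm on marked Salvetti complexes and check that it attains its minimum.

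Section~\ref{sec:uncross} contains the key lemma: if two Whitehead moves do not increase the norm and their partitions are incompatible, then a third move strictly decreases it. At a minimum $\sigma$, the partitions of the norm-preserving moves are therefore pairwise compatible. Blowing up all of them gives a marked $\G$-complex $X(\sigma)$.

In Section~\ref{sec:main} the same lemma shows that any two minima are connected by norm-preserving moves, and we check that such moves do not change $X(\sigma)$. Since $G$ permutes the minima, it fixes $X(\sigma)$.

\section{Background on RAAGs and untwisted automorphisms}\label{sec:review}

Let $V$ be the vertex set of $\G$. The elements of $V^\pm=V\sqcup V\inv$ are \emph{letters}, and we often let a letter stand for its underlying vertex. Let $\G^\pm$ be the graph on $V^\pm$ in which two letters are joined when their vertices are joined in $\G$. Write $\lk^\pm(x)$ for the set of letters joined to $x$. The Salvetti complex of $\AG$ is denoted by $\Sa$.

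\subsection{Partitions}
A \emph{cut} based at $v\in V$ is a partition $\WP=(\lk(\WP)\,|\,P\,|\,P^*)$ of $V^\pm$ such that $\lk(\WP)=\lk^\pm(v)$, the letters $v$ and $v\inv$ lie in different \emph{sides} $P,P^*$, and no edge of $\G^\pm$ joins $P$ to $P^*$. The sides are unordered. A \emph{$\G$-partition} is a cut with at least two letters in each side.

A cut $\WP$ \emph{splits} $x$ if $x$ and $x\inv$ lie in different sides. A letter joined to $x$ is also joined to $x\inv$, so in this case $\lk^\pm(x)\subseteq\lk(\WP)$. The bases of $\WP$ are the split vertices for which equality holds. In particular, if $v$ is a base of $\WP$ and $w$ is a base of $\WQ$, then
\begin{equation}\label{eq:both}
\text{$\WP$ splits $w$ and $\WQ$ splits $v$}\quad\Longrightarrow\quad\text{$v$ and $w$ are bases of both $\WP$ and $\WQ$.}
\end{equation}

Two $\G$-partitions, or a $\G$-partition and a vertex, or two vertices, are \emph{adjacent} if their bases are joined by an edge of $\G$; here a vertex is its own base. Two $\G$-partitions are \emph{compatible} if they are adjacent or if they have a pair of disjoint sides. These are the definitions of \cite{CSV}, as amended in \cite[\S2]{BCVouter}.

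A $\G$-partition $\WP$ and a base $v\in P$ define a \emph{Whitehead automorphism} $\varphi(\WP,v)$. It inverts $v$, and it multiplies each other generator $x$ by $v\inv$ on the right if $x\in P$ and by $v$ on the left if $x\inv\in P$. Whitehead automorphisms and inversions generate $U^0(\AG)\leq\Out(\AG)$. Adding the automorphisms of $\G$, which normalize $U^0(\AG)$, gives $U(\AG)$.

\subsection{Cyclic words}
A cyclic word is \emph{cyclically reduced} if it has no subword $xux\inv$ with all letters of $u$ in $\lk^\pm(x)$. A \emph{swap} interchanges two consecutive letters that are joined in $\G^\pm$. Every cyclic word can be made cyclically reduced by swaps and cancellations of pairs $xx\inv$, and two cyclically reduced cyclic words for the same conjugacy class $c$ differ by swaps (see \cite{Ser,CGW}). Their common length is denoted by $\ell(c)$.

The following lemma is well known; compare \cite[\S6]{CSV}.

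\begin{lemma}\label{lem:short}
An automorphism $\phi$ of $\AG$ that fixes every conjugacy class of length at most two is inner.
\end{lemma}

\begin{proof}
Write $\phi(v)=g_vvg_v\inv$ for $v\in V$, and let $A_{\st(v)}$ be the subgroup generated by $v$ and $\lk^\pm(v)$. For distinct $v,w\in V$, let $g$ be a shortest word in the double coset $A_{\st(v)}g_v\inv g_wA_{\st(w)}$. Then $vw$ is conjugate to $\phi(vw)$, hence to $vgwg\inv$. This cyclic word is cyclically reduced. Indeed, a forbidden subword would have an end in $g^{\pm1}$ and would run from there through the displayed $v$ or $w$, so we could shorten $g$ within its double coset. Thus $g=1$.

It follows that the cosets $g_vA_{\st(v)}$ intersect pairwise. They span convex subcomplexes of the universal cover of $\Sa$, so by the Helly property they have a common element. The automorphism $\phi$ is conjugation by this element.
\end{proof}

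\section{$\G$-complexes and Whitehead moves}\label{sec:blowups}

\subsection{Blowups}
A set $\Pi$ of pairwise compatible $\G$-partitions determines a cube complex $\Sa^\Pi$, its \emph{blowup}, with $\Sa^\emptyset=\Sa$. A \emph{$\G$-complex} is a cube complex isomorphic to a blowup, and a choice of isomorphism is a \emph{blowup structure}. A vertex of $\Sa^\Pi$ is a choice of one side of each member of $\Pi$, such that the chosen sides of non-adjacent partitions intersect. Edges are labeled by elements of $V\sqcup\Pi$.

The only blowup we need to see explicitly is $\Sa^\WP$, for a single partition $\WP$. Its two vertices $P$ and $P^*$ are joined by one edge labeled $\WP$. A generator $x\in\lk(\WP)$ labels a loop at each vertex. Any other generator $x$ labels a single edge, running from the side containing $x\inv$ to the side containing $x$.

To \emph{collapse} a hyperplane is to project its carrier onto it, which shrinks each dual edge to a point. A set of hyperplanes is \emph{treelike} if collapsing it is a homotopy equivalence onto a complex isomorphic to $\Sa$. We use the following facts from \cite[\S\S3--4]{CSV}; for (a) see also \cite[\S\S2--3]{BCVouter}.

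\begin{proposition}[Charney--Stambaugh--Vogtmann]\label{prop:CSV}
Let $\Pi$ be a set of pairwise compatible $\G$-partitions.
\begin{enumerate}[\rm(a)]
\item The complex $\Sa^\Pi$ is finite, connected and locally \textup{CAT(0)}. It has one two-sided hyperplane $H_a$ for each label $a\in V\sqcup\Pi$, and two hyperplanes cross if and only if their labels are adjacent. An oriented edge is determined by its initial vertex and its oriented hyperplane.
\item For $\Pi'\subseteq\Pi$, collapsing the hyperplanes labeled by $\Pi\setminus\Pi'$ is a homotopy equivalence $\Sa^\Pi\to\Sa^{\Pi'}$. It preserves the remaining labels, and on vertices it forgets the sides chosen for $\Pi\setminus\Pi'$.
\item If $v$ is a base of $\WP$, then $\{H_v\}$ is treelike in $\Sa^\WP$. For a suitable identification of the quotient with $\Sa$, the collapses of $H_v$ and of $H_\WP$ differ on fundamental groups by $\varphi(\WP,v)$.
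\item Every treelike set in $\Sa^\Pi$ is the set of hyperplanes labeled by partitions in some blowup structure.
\end{enumerate}
\end{proposition}

\subsection{Frames}
Call the complement of a treelike set a \emph{frame}. By (d), a frame $B$ of a $\G$-complex $X$ is the set $\{H_v:v\in V\}$ for some blowup structure. In such a structure we say that $H_v$ is a \emph{base of $H_\WP$ for $B$} if $v$ is a base of $\WP$. We write $B-H+K$ for the set obtained from $B$ by replacing $H$ with $K$. Each hyperplane $H$ defines a class $[H]\in H^1(X;\Z/2)$, and we call a set of hyperplanes a \emph{basis} if their classes form a basis.

\begin{lemma}\label{lem:exchange}
Let $B$ be a frame, $H\in B$ and $K\notin B$. Then $B$ is a basis, and $H$ is a base of $K$ for $B$ if and only if $H$ and $K$ cross the same hyperplanes and $B-H+K$ is a basis. In that case $B-H+K$ is a frame, for which $K$ is a base of $H$.
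\end{lemma}

\begin{proof}
Choose a blowup structure for $B$, with $H=H_v$ and $K=H_\WP$. The classes $[H_x]$ are dual to the generators of $\AG$, and evaluating on the generators in $\Sa^\WP$ gives
\begin{equation}\label{eq:class}
[H_\WP]=\sum_{x\in V\text{ split by }\WP}[H_x].
\end{equation}
So $B-H+K$ is a basis exactly when $\WP$ splits $v$. By Proposition~\ref{prop:CSV}(a), $H$ and $K$ cross the same hyperplanes exactly when $\lk^\pm(v)=\lk(\WP)$. This proves the criterion. If it holds, then $B-H+K$ is a frame by (b) and (c), and the criterion applied to that frame gives the last claim.
\end{proof}

When $v$ is a base of $\WP$, we write $B^\WP_v=B-H_v+H_\WP$ and say that $B$ and $B^\WP_v$ \emph{differ by an exchange}.

\begin{lemma}\label{lem:square}
Let $B$ be the frame $\{H_x:x\in V\}$ of $\Sa^\Pi$. Let $\WP,\WQ\in\Pi$, possibly equal, have bases $v,w$ respectively. Then one of the following holds.
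\begin{enumerate}[\rm(i)]
\item $H_w$ is a base of $H_\WQ$ for $B^\WP_v$, and $H_v$ is a base of $H_\WP$ for $B^\WQ_w$.
\item Both $v$ and $w$ are bases of both $\WP$ and $\WQ$. Any two of the frames $B^\WP_v,B^\WP_w,B^\WQ_v,B^\WQ_w$ that share an index are equal or differ by an exchange.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\WP$ splits $w$ and $\WQ$ splits $v$. By \eqref{eq:both} the four frames are defined, and $H_v,H_w,H_\WP,H_\WQ$ all cross the same hyperplanes. So Lemma~\ref{lem:exchange} gives (ii). Otherwise $v\neq w$ and $\WP\neq\WQ$, and by \eqref{eq:class} the coefficients of $[H_v],[H_w]$ in $[H_\WP],[H_\WQ]$ form a unitriangular matrix. Hence $B-H_v-H_w+H_\WP+H_\WQ$ is a basis, and Lemma~\ref{lem:exchange} gives (i).
\end{proof}

\subsection{Markings}
A \emph{marking} of a $\G$-complex $X$ is a homotopy equivalence $h\colon X\to\Sa$. It is \emph{untwisted} if it differs by an element of $U(\AG)$ from the collapse $X\to\Sa$ of a blowup structure; by \cite[Corollary 4.13]{CSV} the choice of structure does not matter. All our markings are untwisted. We identify $(X,h)$ with $(X',h')$ if there is a cubical isomorphism $f\colon X\to X'$ with $h'f\simeq h$. We use the same symbol for an outer automorphism and for a self-map of $\Sa$ inducing it. The marked $\G$-complexes are the vertices of $K_\G$, and $\phi\in U(\AG)$ acts by $\phi(X,h)=(X,\phi h)$.

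A \emph{marked Salvetti} is a marked $\G$-complex $\sigma=(\Sa,\phi)$ with $\phi\in U(\AG)$. Composing $\phi$ with the collapse $\Sa^\Pi\to\Sa$ gives a marked blowup $\sigma^\Pi$. Conversely, each frame $B$ of a marked $\G$-complex gives a marked Salvetti $\sigma_B$ by collapsing the other hyperplanes, and by Proposition~\ref{prop:CSV}(d) the complex is a marked blowup of $\sigma_B$.

A \emph{move} at $\sigma$ is a pair $(\WP,v)$, where $v$ is a base of the $\G$-partition $\WP$. It leads to the marked Salvetti $\sigma^\WP_v$ given by the frame $B^\WP_v$ of $\sigma^\Pi$, for any $\Pi$ containing $\WP$. We call $\sigma^\WP_v$ a \emph{neighbor} of $\sigma$. Thus frames that differ by an exchange give neighbors, and the relation is symmetric by Lemma~\ref{lem:exchange}. A \emph{path} is a finite sequence of marked Salvettis, each a neighbor of the next.

Any two marked Salvettis are joined by a path. Indeed, composing $\phi$ on the right with an inversion or a graph automorphism does not change $(\Sa,\phi)$, while composing with a Whitehead automorphism produces a neighbor by Proposition~\ref{prop:CSV}(c).

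\section{An invariant norm}\label{sec:norm}

\subsection{Crossing numbers}
Let $H$ be a hyperplane of a $\G$-complex and $c$ a free homotopy class of loops. Let $i(H,c)$ be the least number of times that a closed edge path in $c$ crosses $H$. This number is unchanged by a collapse as in Proposition~\ref{prop:CSV}(b) that does not collapse $H$. To see this, note that closed edge paths project to the quotient, and that they can be lifted from it by inserting collapsed edges.

To compute $i(H,c)$, draw a cyclic word $u$ on a circle with one edge for each letter. Label the first half of an edge $x$ by $x\inv$ and the second half by $x$. A \emph{turn} is a point where consecutive edges meet. For a function $f$ on the half-edges, let $\var(f)$ be the sum, over all turns, of the absolute difference between the two values of $f$ at the turn.

\begin{definition}
Let $P$ be a side of a cut $\WP$. A \emph{$P$-coloring} of $u$ is a function from the half-edges to $\{0,1\}$ that equals $1$ on labels in $P$, equals $0$ on labels in $P^*$, and takes the same value on the two halves of each edge in $\lk(\WP)$. Let $m_\WP(u)$ be the least value of $\var(f)$ over all $P$-colorings $f$.
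\end{definition}

Equivalently, we find $m_\WP(u)$ by erasing the letters of $u$ in $\lk(\WP)$ and counting the turns whose two labels lie in different sides.

\begin{lemma}\label{lem:count}
Let $u$ be a cyclically reduced word, and let $c$ be the class in $\Sa^\Pi$ that collapses to the class of $u$ in $\Sa$.
\begin{enumerate}[\rm(1)]
\item For $v\in V$, the number $i(H_v,c)$ is the number of occurrences of $v^{\pm1}$ in $u$. It equals $m_\WR(u)$ if $\WR$ is a cut based at $v$ with a one-letter side.
\item For $\WP\in\Pi$, we have $i(H_\WP,c)=m_\WP(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may compute in $\Sa$, where the first claim follows from cyclic reduction. After erasing $\lk^\pm(v)$ from $u$, the letters $v$ and $v\inv$ are never consecutive. So each half-edge labeled by the one-letter side contributes its own turn to $m_\WR(u)$.

(2) We may compute in $\Sa^\WP$. A closed edge path there that does not backtrack along the edge $\WP$ is the same thing as a cyclic word with a $P$-coloring $f$, and it crosses $H_\WP$ exactly $\var(f)$ times. So $i(H_\WP,c)$ is the minimum of $m_\WP$ over all cyclic words for $c$. Cancelling $xx\inv$ does not increase $m_\WP$, by the triangle inequality. Swapping $x$ and $y$ does not change it, since either one of them is erased or $x^{\pm1},y^{\pm1}$ all lie in one side. Hence the minimum is attained at $u$.
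\end{proof}

As a first application we show that an automorphism of a $\G$-complex is determined by its homotopy class. Bregman \cite{Bre} proved the stronger fact that it is determined by its action on homology.

\begin{lemma}\label{lem:rigid}
A cubical automorphism $f$ of a $\G$-complex $X$ that is homotopic to the identity is the identity.
\end{lemma}

\begin{proof}
Let $H$ be a hyperplane. By Lemma~\ref{lem:exchange} it lies in some frame, so $H=H_v$ in some blowup structure. Then $f(H)$, like $H$, has crossing number zero with every word not involving $v$. So $f(H)\neq H_x$ for $x\neq v$. If $f(H)=H_\WP$, then $\WP$ splits only $v$, so there are unsplit letters $y\in P$ and $z\in P^*$. But then $m_\WP(yz)=2$, a contradiction. Hence $f(H)=H$. Also $f$ preserves the orientation of $H$, because $H$ defines a nonzero class in $H^1(X;\Z)$.

Now fix a blowup structure. The map $f$ descends to each $\Sa^\WP$, where it preserves the oriented edge $\WP$ and so fixes both vertices. Therefore $f$ fixes every vertex of $X$. By Proposition~\ref{prop:CSV}(a) it fixes every oriented edge, and hence every cube.
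\end{proof}

\subsection{Weights}
For the rest of the paper, fix a finite group $G$ and a homomorphism $\rho\colon G\to U(\AG)$. List the $G$-orbits of conjugacy classes of $\AG$ as $O_1,O_2,\dots$, and for $c\in O_n$ put
\[
\mu(c)=2^{-n}\Big(1+\sum_{c'\in O_n}\ell(c')\Big)^{-1}.
\]
All we use is that $\mu$ is $G$-invariant and strictly positive, and that $\sum_c\mu(c)\ell(c)<\infty$.

A marking of $X$ identifies free homotopy classes in $X$ with conjugacy classes of $\AG$. Define the \emph{weight} of a hyperplane of a marked $\G$-complex, and the \emph{norm} of a marked Salvetti $\sigma=(\Sa,\phi)$, by
\[
|H|=\sum_c\mu(c)\,i(H,c),\qquad \|\sigma\|=\sum_{v\in V}|H_v|=\sum_c\mu(c)\,\ell(\phi\inv c).
\]
The sums converge because $i(H,c)$ is at most a constant times $\ell(c)$. Weights and norms are unchanged by the action of $G$.

When working at $\sigma$, we write $|v|=|v\inv|=|H_v|$. For any cut $\WP$ we write $|\WP|=\sum_c\mu(c)\,m_\WP(u_c)$, where $u_c$ is a cyclically reduced word for $\phi\inv c$. By Lemma~\ref{lem:count}, this is $|H_\WP|$ if $\WP$ is a $\G$-partition, and it is $|v|$ if $\WP$ is based at $v$ and has a one-letter side. Since collapses preserve weights, $\|\sigma_B\|=\sum_{H\in B}|H|$ for every frame $B$. In particular
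\begin{equation}\label{eq:move}
\|\sigma^\WP_v\|=\|\sigma\|+|\WP|-|v|.
\end{equation}

\begin{lemma}\label{lem:proper}
For each $C$, only finitely many marked Salvettis have norm at most $C$.
\end{lemma}

\begin{proof}
If $\|(\Sa,\phi)\|\leq C$, then $\ell(\phi\inv c)\leq C/\mu(c)$ for all $c$. This leaves finitely many possibilities for the values of $\phi\inv$ on the classes of length at most two. These values determine $\phi$ by Lemma~\ref{lem:short}.
\end{proof}

\section{Uncrossing partitions}\label{sec:uncross}

Call a move $(\WP,v)$ \emph{reductive} if $|\WP|\leq|v|$, and \emph{strictly reductive} if $|\WP|<|v|$. The next result is a version of the Higgins--Lyndon lemma (compare \cite{HL} and \cite[\S6]{CSV}). What matters for us is that the conclusion is strict even when neither hypothesis is.

\begin{lemma}\label{lem:key}
Let $(\WP,v)$ and $(\WQ,w)$ be reductive moves at $\sigma$, and suppose that $\WP$ and $\WQ$ are not compatible. Then there is a strictly reductive move at $\sigma$ whose partition is compatible with both $\WP$ and $\WQ$.
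\end{lemma}

\begin{proof}
We first name the sides and choose letters $a,b$, with $a$ a base of $\WP$ and $b$ a base of $\WQ$, so that
\[
a\in P\cap Q^*,\qquad b\in P^*\cap Q,\qquad |\WP|\leq|a|,\qquad |\WQ|\leq|b|.
\]
The partitions are not adjacent, so $v\notin\lk(\WQ)$ and $w\notin\lk(\WP)$. Suppose that $\WP$ splits $w$ and $\WQ$ splits $v$. By \eqref{eq:both} we can take $a$ to be the heavier of $v$ and $w$, name the sides so that $a\in P\cap Q^*$, and put $b=a\inv$. Otherwise, by symmetry, assume that $\WP$ does not split $w$. Let $P^*$ be the side containing $w^{\pm1}$, and let $a$ be the letter $v^{\pm1}$ in $P$. Then let $Q^*$ be the side containing $a$, and let $b$ be the letter $w^{\pm1}$ in $Q$.

Every letter of $\lk(\WQ)$ is joined to $b\in P^*$, so none lies in $P$. Arguing in the same way with $a$, we obtain
\begin{equation}\label{eq:links}
P\cap\lk(\WQ)=\emptyset,\qquad Q\cap\lk(\WP)=\emptyset.
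\end{equation}
Put $R=P\cap Q^*$ and $S=P^*\cap Q$. By \eqref{eq:links}, $P$ is the union of $R$ and $P\cap Q$, and no edge of $\G^\pm$ joins these two sets. So $R$ is a side of a cut $\WR$ based at $a$, whose other side is $P^*\cup(P\cap Q)$. Likewise $S$ is a side of a cut $\WS$ based at $b$. We claim that
\begin{equation}\label{eq:strict}
|\WR|+|\WS|<|\WP|+|\WQ|.
\end{equation}

Given a cyclic word $u$, choose a $P$-coloring $f$ and a $Q$-coloring $g$ of least variation. Then $(f-g)^+=\max(f-g,0)$ is an $R$-coloring. Indeed, it vanishes on $P^*$, and by \eqref{eq:links} it equals $1$ on $R$ and $0$ on $P\cap Q$. On an edge in $\lk(\WP)$ the function $f$ is constant. So is $g$, because by \eqref{eq:links} either the edge is in $\lk(\WQ)$ or both of its labels are in $Q^*$. Symmetrically, $(g-f)^+$ is an $S$-coloring. Therefore
\begin{align*}
m_\WR(u)+m_\WS(u)&\leq\var\big((f-g)^+\big)+\var\big((g-f)^+\big)\\
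&=\var(f-g)\leq\var(f)+\var(g)=m_\WP(u)+m_\WQ(u).
\end{align*}
Since $\WP$ and $\WQ$ are not compatible, there are letters $x\in P\cap Q$ and $y\in P^*\cap Q^*$. The word $u=xy\inv$ is cyclically reduced and has a turn with labels $x$ and $y$. At this turn $f$ and $g$ both change and $f-g$ does not, so the inequality is strict for this $u$. Every conjugacy class has positive weight, so summing gives \eqref{eq:strict}.

It follows that $|\WR|<|a|$ or $|\WS|<|b|$; by symmetry assume the former. Then $R\neq\{a\}$, since otherwise $|\WR|=|a|$. The other side of $\WR$ contains $P^*$, so $\WR$ is a $\G$-partition and $(\WR,a)$ is strictly reductive. Finally, $R$ is disjoint from $P^*$ and from $Q$, so $\WR$ is compatible with $\WP$ and $\WQ$.
\end{proof}

\section{Realizing finite subgroups of $U(\AG)$}\label{sec:main}

Call a marked Salvetti \emph{minimal} if it has the least possible norm. Minimal Salvettis exist by Lemma~\ref{lem:proper}. A $\G$-partition $\WP$ is \emph{tight} at a minimal Salvetti $\sigma$ if $|\WP|=|v|$ for some base $v$. By \eqref{eq:move} there is no strictly reductive move at $\sigma$. So Lemma~\ref{lem:key} shows that the tight partitions are pairwise compatible.

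\begin{definition}
For $\sigma$ minimal, let $\Pi(\sigma)$ be the set of all tight partitions at $\sigma$, and let $X(\sigma)$ be the marked $\G$-complex $\sigma^{\Pi(\sigma)}$.
\end{definition}

Changing the representative $(\Sa,\phi)$ of $\sigma$ by an automorphism of $\Sa$ only renames the letters, so $X(\sigma)$ is well defined. We show in two steps that it is independent of $\sigma$.

\begin{proposition}\label{prop:neighbors}
If $\sigma$ and $\tau$ are minimal and are neighbors, then $X(\sigma)=X(\tau)$.
\end{proposition}

\begin{proof}
Write $\tau=\sigma^\WP_v$. Then $|\WP|=|v|$, so $\WP\in\Pi(\sigma)$ and $\tau$ is given by the frame $B^\WP_v$ of $X(\sigma)$. We claim that each hyperplane outside this frame has a base, for this frame, of the same weight.

For $H_v$ we can take $H_\WP$. Any other such hyperplane is $H_\WQ$, where $\WQ\neq\WP$ has a base $w$ with $|\WQ|=|w|$. In case (i) of Lemma~\ref{lem:square} we can take $H_w$. In case (ii), $H_\WP$ is a base of $H_\WQ$ for $B^\WP_v$, and the minimality of $\sigma$ gives
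\[
|\WQ|\geq|v|=|\WP|\geq|w|=|\WQ|.
\]
This proves the claim.

Thus $X(\sigma)=\tau^{\Pi'}$ for a subset $\Pi'\subseteq\Pi(\tau)$. Counting hyperplanes gives $\#\Pi(\sigma)=\#\Pi'\leq\#\Pi(\tau)$. By symmetry equality holds, so $\Pi'=\Pi(\tau)$.
\end{proof}

The second step is peak reduction, which is short now that we have Lemmas~\ref{lem:square} and~\ref{lem:key}.

\begin{proposition}\label{prop:connected}
Any two minimal Salvettis are joined by a path of minimal Salvettis.
\end{proposition}

\begin{proof}
Let $(\WP,v)$ and $(\WQ,w)$ be reductive moves at a marked Salvetti $\sigma$, at least one of them strictly reductive. We claim that $\sigma^\WP_v$ and $\sigma^\WQ_w$ are joined by a path whose interior terms have norm less than $\|\sigma\|$.

Suppose first that $\WP$ and $\WQ$ are compatible, possibly equal. Put $\delta=|\WP|-|v|+|\WQ|-|w|<0$, and apply Lemma~\ref{lem:square} to $\sigma^{\{\WP,\WQ\}}$. In case (i), the frame $B-H_v-H_w+H_\WP+H_\WQ$ gives a common neighbor of $\sigma^\WP_v$ and $\sigma^\WQ_w$, with norm $\|\sigma\|+\delta$. In case (ii), each of $\sigma^\WP_w$ and $\sigma^\WQ_v$ is within one move of both $\sigma^\WP_v$ and $\sigma^\WQ_w$. Their norms sum to $2\|\sigma\|+\delta$, so one of them has norm less than $\|\sigma\|$.

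If $\WP$ and $\WQ$ are not compatible, let $(\WR,a)$ be the strictly reductive move given by Lemma~\ref{lem:key}. The compatible case joins $\sigma^\WP_v$ to $\sigma^\WR_a$ and $\sigma^\WR_a$ to $\sigma^\WQ_w$. Since $\|\sigma^\WR_a\|<\|\sigma\|$, this proves the claim.

Now join two minimal Salvettis by a path whose largest norm $N$ is as small as possible; this can be done by Lemma~\ref{lem:proper}. Among such paths, choose one with the fewest terms of norm $N$. Suppose that $N$ is not the minimal norm, and let $\sigma$ be the first term of norm $N$. Its predecessor has norm less than $N$ and its successor has norm at most $N$. The claim lets us bypass $\sigma$ through terms of norm less than $N$, contradicting the choice of path.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\G$ be a finite simplicial graph, $G$ a finite group and $\rho\colon G\to U(\AG)$ a homomorphism. Then there are a $\G$-complex $X$, an untwisted marking $h\colon X\to\Sa$ and an action $g\mapsto f_g$ of $G$ on $X$ by cubical isometries such that $hf_gh\inv$ induces $\rho(g)$ for all $g\in G$.
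\end{theorem}

\begin{proof}
By Propositions~\ref{prop:neighbors} and~\ref{prop:connected}, $X(\sigma)$ is the same marked $\G$-complex $(X,h)$ for every minimal $\sigma$. Let $g\in G$. Since $G$ preserves weights, $\rho(g)\sigma$ is minimal and has the same tight partitions as $\sigma$. Hence
\[
(X,\rho(g)h)=\rho(g)X(\sigma)=X(\rho(g)\sigma)=(X,h).
\]
This means that there is a cubical automorphism $f_g$ of $X$ with $hf_g\simeq\rho(g)h$. For $g,g'\in G$ the automorphisms $f_gf_{g'}$ and $f_{gg'}$ are homotopic, so they are equal by Lemma~\ref{lem:rigid}.
\end{proof}

Taking $\rho$ to be an inclusion gives the fixed point theorem.

\begin{corollary}\label{cor:fix}
Every finite subgroup of $U(\AG)$ fixes a vertex of $K_\G$.
\end{corollary}

\begin{corollary}\label{cor:conj}
The finite subgroups of $U(\AG)$ fall into finitely many conjugacy classes, and so do those of $U^0(\AG)$.
\end{corollary}

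\begin{proof}
There are finitely many blowups, so $U(\AG)$ has finitely many orbits of vertices in $K_\G$. The same then holds for its finite index subgroup $U^0(\AG)$. The stabilizer of $(X,h)$ is finite, since it is induced by automorphisms of the finite complex $X$. Now apply Corollary~\ref{cor:fix}.
\end{proof}

\end{document}
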